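\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\title[The inverse problem in positive characteristic]{The inverse problem of generalized\\ differential Galois theory\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60; Secondary 12H05, 03C45, 14L15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\dd{\partial}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\XX{\mathcal{X}}
\def\DD{\mathcal{D}}
\def\GG{\mathbf{G}}
\def\aa{\mathfrak{a}}
\def\mm{\mathfrak{m}}
\newcommand{\dgen}[1]{\langle #1 \rangle}
\newcommand{\sep}{\mathrm{sep}}
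\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\begin{abstract}
We extend the Galois theory of iterative differential fields of positive characteristic from algebraic groups over the constants to type-definable groups, and solve the inverse problem for connected groups in this theory. Let $F$ be the function field of a curve over algebraically closed constants, for instance $C(t)$. A connected type-definable group is a Galois group over $F$ if and only if the first $N$ derivatives of its generic point have transcendence degree $o(N)$. Thus all connected algebraic groups over the constants occur, as do all Manin kernels and many groups of infinite transcendence degree. Split embedding problems with connected kernel are also solvable. The proof rests on a dichotomy for type-definable sets in separably closed fields, and on a density theorem for liftings of torsors along inseparable homomorphisms.
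\end{abstract}

\maketitle

\section{Introduction}

A Galois theory for differential equations raises two basic questions: which extensions have a Galois group, and which groups arise. Kolchin's strongly normal extensions \cite{Kolchin} have algebraic groups over the constants as their Galois groups. Pillay \cite{Pillay1} replaced the constants by an arbitrary definable set and obtained, in characteristic zero, a theory whose groups are the finite-dimensional differential algebraic groups; see \cite{LSP}\cite{LSM} for its present form. Marker and Pillay \cite{MP} began the study of its inverse problem. They conjectured that over an algebraically closed differential field of finite transcendence degree over its constants, every connected finite-dimensional group which gains no points in the differential closure is a Galois group.

In characteristic $p$ one works with iterative derivations. Matzat and van der Put \cite{MvdP} built the linear theory and solved its inverse problem over $C(t)$. Maurischat \cite{Maurischat} realized every reduced affine algebraic group over every finitely generated iterative differential field, and Ernst \cite{Ernst} studied linear embedding problems. The non-linear theory is due to Moreno \cite{Moreno}, who used the model theory of separably closed fields to obtain the counterpart of Kolchin's theory. In all these works the Galois group is a group scheme over the constants.

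Separably closed fields carry many other groups. The best known are the Manin kernels $p^{\infty}A(\UU)$ of semiabelian varieties \cite{BBP}, and there are even minimal groups of infinite transcendence degree \cite{BD2}. These groups are only type-definable, and their induced structure need not be totally transcendental \cite{BBP}. So the prime models used in \cite{Pillay1} and \cite{Moreno} are not available to produce extensions with such groups.

This paper determines exactly which connected groups occur. The answer is given by a real number. If $G$ is connected and $g$ is a generic point of $G$ over $F$, put
\[\delta(G)=\lim_{n\to\infty}p^{-n}\,\trdeg\big(F(\dd_{i}g : i<p^{n})/F\big).\]
A similar number $\delta(\XX)$ is attached to every type-definable set $\XX$. We write $\UU$ for a universal domain, $\CC$ for its constants, and $\Omega$ for the definable closure of $F\cup\XX\cup\CC$. An $\XX$-strongly normal extension (Definition \ref{def:sn}) is a regular extension of $F$ which is strongly normal when $\Omega$ is treated as the field of constants.

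\begin{theorem}\label{th:main}
Let $F$ be a non-trivial definably closed iterative differential field of countable transcendence degree over its constants. Suppose that
\begin{equation}\label{eq:B}\tag{B}
\Br(L)\text{ has no $p$-torsion, for every finite separable extension }L/F.
\end{equation}
Let $\XX$ be a non-empty set, type-definable over $F$.
\begin{enumerate}[(i)]
\item If $\delta(\XX)>0$, then $\Omega=\UU$, and $F$ has no proper $\XX$-strongly normal extension.
\item If $\delta(\XX)=0$, the Galois groups of the $\XX$-strongly normal extensions of $F$ are exactly the connected groups, type-definable over $F$, whose points lie in $\Omega$.
\end{enumerate}
In particular, a connected group $G$, type-definable over $F$, is a Galois group over $F$ if and only if $\delta(G)=0$.
\end{theorem}

By Tsen's theorem, the hypotheses hold for the function field of a curve over algebraically closed constants, with any non-trivial iterative derivation. They also hold for separably closed base fields of countable transcendence degree over the constants. So we obtain the characteristic $p$ analogue of the Marker--Pillay conjecture, with no condition on the rational points of $G$, and for base fields such as $C(t)$ which are far from closed. Finite dimension turns out not to be the right condition: any sublinear growth is allowed. We do not treat disconnected groups, and we do not know whether \eqref{eq:B} can be dropped.

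Section \ref{sec:dim} introduces $\delta$ and proves the dichotomy behind part (i) (Theorem \ref{th:dich}). The argument is modelled on the proof by Edgar and Miller \cite{EM} that a proper Borel subring of $\mathbb{R}$ has Hausdorff dimension zero. Section \ref{sec:galois} sets up the Galois theory (Theorem \ref{th:galois}) by the usual binding group method, and presents each group as a tower of algebraic groups.

Section \ref{sec:lift} contains the arithmetic input: torsors can be lifted up such a tower, and the liftings are dense (Theorem \ref{th:lift}). This is needed because the groups in the tower may have very few points over $C(t)$. For related results on commutative groups see \cite{AM} and \cite{Rosengarten}.

Finally, in section \ref{sec:inverse} we prove Theorem \ref{th:main}, solve split embedding problems (Corollary \ref{cor:embed}) and give examples. As in \cite{MvdP}, an equation is built one level at a time. The choice at each level is guided by an omitting types argument.

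The reader is expected to know basic stability theory \cite{GST}, and the language of group schemes and Galois cohomology.

\section{Iterative differential fields: Coordinates and dimension}\label{sec:dim}

An \textbf{iterative derivation} is a sequence $(\dd_{i})_{i<\omega}$ of maps such that $\dd_{0}=id$, the map $a\mapsto\sum\dd_{i}(a)\epsilon^{i}$ is a ring homomorphism, and $\dd_{i}\dd_{j}=\binom{i+j}{i}\dd_{i+j}$. A field with an iterative derivation is an \textbf{ID-field}. It is \textbf{non-trivial} if $\dd_{1}\neq0$.

Let $\UU$ be a large saturated model of $SCH_{p}$. Thus $\UU$ is a separably closed ID-field with $[\UU:\UU^{p}]=p$ and $\ker\dd_{1}=\UU^{p}$. Its field of constants is $\CC=\bigcap\UU^{p^{n}}$. Throughout, $F$ is a small, non-trivial, definably closed ID-subfield. We fix $t\in F$ with $\dd_{1}t\neq0$. The letter $B$ always denotes a small definably closed field containing $F$.

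\subsection{Coordinates}

The element $t$ is a $p$-basis of $F$ and of $\UU$, so each $x\in\UU$ can be written uniquely as
\[x=\sum_{i<p^{n}}t^{i}\lambda_{n,i}(x)^{p^{n}}.\]
We write $\lambda_{n}(x)$ for the tuple of all $\lambda_{n,i}(x)$, and do the same for tuples $x$. Up to reordering, $\lambda_{k}\lambda_{n}=\lambda_{n+k}$.

\begin{fact}\label{fact:scf}
$SCH_{p}$ is stable and eliminates quantifiers and imaginaries. Moreover:
\begin{enumerate}
\item $\UU/B$ is separable, $\acl(B)=B^{\sep}$, and $B^{\sep}\prec\UU$.
\item $\dcl(Ba)$ is the field $B\dgen{a}=\bigcup_{n}B(\lambda_{n}a)$.
\item $\tp(a/B)$ is determined by the algebraic loci of the $\lambda_{n}(a)$ over $B$. Two tuples are independent over $B$ exactly when the fields they generate in this way are algebraically independent over $B$.
\item The tuples $(\dd_{i}x)_{i<p^{n}}$ and $(\lambda_{n,i}(x)^{p^{n}})_{i<p^{n}}$ differ by an invertible matrix over $F$.
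\end{enumerate}
\end{fact}
\begin{proof}See \cite{Ziegler} and \cite{Delon}.\end{proof}

\begin{lemma}\label{lem:sep}
If $u$ is separably algebraic over $B(v)$, then $\lambda_{k}(u)$ is separably algebraic over $B(\lambda_{k}v)$.
\end{lemma}
\begin{proof}
Let $R=B(\lambda_{k}v)^{\sep}$. The field $R^{p^{k}}(t)=\bigoplus_{i<p^{k}}t^{i}R^{p^{k}}$ is separably closed and contains $B$ and $v$. So it contains $u$.
\end{proof}

\subsection{Dimension}

\begin{definition}
Put $d_{n}(a/B)=\trdeg(B(\lambda_{n}a)/B)$. For a non-empty type-definable set $X$, let $d_{n}(X)$ be the dimension of the Zariski closure of $\lambda_{n}(X)$. Put
\[\delta(a/B)=\lim p^{-n}d_{n}(a/B),\qquad\delta(X)=\lim p^{-n}d_{n}(X).\]
A tuple or a set is \textbf{null} if its $\delta$ is zero.
\end{definition}

By Fact \ref{fact:scf}(4) we could use the derivatives of order less than $p^{n}$ instead of $\lambda_{n}$, as in the introduction.

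\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item The sequences defining $\delta$ are non-increasing.
\item A finite tuple which is algebraic over $B$ and finitely many tuples null over $B$ is null over $B$.
\item If $X$ is type-definable over $B$, then $\delta(X)=\max_{a\in X}\delta(a/B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:sep} to a separating transcendence basis of $B(\lambda_{n}a)$ over $B$. This gives $d_{n+1}(a/B)\leq p\,d_{n}(a/B)$, which is (1) for tuples.

For (2), $d_{n}$ is subadditive. If $b\in\acl(Ba)$, then $b$ is separably algebraic over some $B(\lambda_{m}a)$, so $d_{k}(b/B)\leq d_{m+k}(a/B)$ for all $k$.

The closure of $\lambda_{n}(X)$ is invariant under $\Aut(\UU/B)$, hence defined over $B$. So $d_{n}(a/B)\leq d_{n}(X)$ for $a\in X$. Equality holds for some $a$, for otherwise, by compactness, finitely many varieties of smaller dimension would cover $\lambda_{n}(X)$. This gives (1) for sets. Such an $a$ satisfies $d_{k}(a/B)\geq p^{k}\delta(X)$ for all $k\leq n$. These conditions are type-definable, so (3) follows by compactness.
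\end{proof}

In particular, being null is preserved by definable bijections, although a positive value of $\delta$ need not be. The set $\CC$ is null, since $d_{n}(\CC)=1$.

\subsection{Generic points}

Let $V$ be a quasi-projective $F$-scheme. Let $\Pi_{n}V$ be the Weil restriction $\Res_{F/F^{p^{n}}}V$, regarded as an $F$-scheme through the Frobenius isomorphism $F\cong F^{p^{n}}$. The map $\lambda_{n}$ becomes an $F$-definable bijection $V(\UU)\to\Pi_{n}V(\UU)$. There are natural $F$-morphisms $\rho\colon\Pi_{n+1}V\to\Pi_{n}V$ with $\rho\circ\lambda_{n+1}=\lambda_{n}$.

Over $\overline{F}$, and up to a Frobenius twist, $\Pi_{n}V$ is the arc bundle of points of $V$ with values in $\overline{F}[\epsilon]/(\epsilon^{p^{n}})$, and $\rho$ is truncation followed by Frobenius. So if $V$ is smooth and geometrically irreducible, then so is $\Pi_{n}V$, its dimension is $p^{n}\dim V$, and $\rho$ is surjective. Weil restriction preserves \'etale morphisms and smooth surjections. See \cite[A.5]{CGP}.

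\begin{definition}
Let $V$ be smooth and geometrically irreducible. A \textbf{basic set} in $V(\UU)$ is a set $\lambda_{n}^{-1}(O(\UU))$, where $O$ is a non-empty $F$-open subset of $\Pi_{n}V$. A point $\alpha\in V(\UU)$ is \textbf{generic over $B$} if $\lambda_{n}(\alpha)$ is a generic point of $\Pi_{n}V$ over $B$ for all $n$.
\end{definition}

Basic sets are non-empty, and the intersection of two of them is again basic. So points generic over $F$ exist: they are the points lying in all basic sets. All points generic over $B$ have the same type over $B$.

\begin{lemma}\label{lem:orth}
If $\alpha\in V(\UU)$ is generic over $F$ and $b$ is null over $F$, then $\alpha$ is generic over $\acl(Fb)$.
\end{lemma}
\begin{proof}
Using an \'etale map from an open subset of $V$ to affine space, we may assume that $V$ is an affine space. Suppose that $w=\lambda_{n}(\alpha)$ is algebraically dependent over $F\dgen{b}$. As $\UU/F\dgen{b}$ is separable, some coordinate of $w$ is separably algebraic over $F(\lambda_{m}b,w')$, for some $m$, where $w'$ consists of the other coordinates. By Lemma \ref{lem:sep}, $\lambda_{k}(w)$ is algebraic over $F(\lambda_{m+k}b,\lambda_{k}w')$. But $\lambda_{k}(w)$ is algebraically independent over $F$ and has $p^{k}$ more entries than $\lambda_{k}(w')$. Hence $d_{m+k}(b/F)\geq p^{k}$ for all $k$, so $b$ is not null.
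\end{proof}

\subsection{A set of positive dimension generates everything}

\begin{theorem}\label{th:dich}
If $X$ is type-definable over $F$ and $\delta(X)>0$, then $\dcl(F\cup X)=\UU$.
\end{theorem}

We need a piece of linear algebra, which plays the part of Marstrand's projection theorem.

\begin{lemma}\label{lem:linalg}
Let $k'/k$ be a finite extension of infinite fields, of degree $N$, and let $L,M$ be $k$-subspaces of $k'$. There is a non-zero $c\in k'$ with $\dim(M+cL)=\min(N,\dim M+\dim L)$.
\end{lemma}
\begin{proof}
Suppose first that $\dim M+\dim L\leq N$, with $L\neq0$. If $M\cap cL\neq0$, then $c=u/v$ with $u\in M$ and $0\neq v\in L$. The rational map $(u,v)\mapsto u/v$ from $M\times L$ to the affine $k$-space $k'$ is invariant under scaling, so its image has dimension less than $N$. Any $c\neq 0$ outside its closure will do.

If $\dim M+\dim L>N$, take orthogonal complements for the form $(u,v)\mapsto f(uv)$, where $f$ is a non-zero linear functional. As $(cL)^{\perp}=c^{-1}L^{\perp}$, the first case gives $c$ with $M^{\perp}\cap(cL)^{\perp}=0$.
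\end{proof}

\begin{proof}[Proof of theorem \ref{th:dich}]
Let $R=\dcl(F\cup X)$ and $B=F^{\sep}$. By Lemma \ref{lem:dim}, some coordinate $x$ of some point of $X$ has $\delta(x/F)=\varepsilon>0$. Fix $m\geq1/\varepsilon$. Let $x_{1},\dots,x_{m}$ be independent realizations of $\tp(x/B)$. They lie in $R$, since $R$ is invariant under $\Aut(\UU/F)$. Let $c\in\UU^{m}$ be generic over $B\dgen{x_{1},\dots,x_{m}}$. We claim that $z=\sum c_{i}x_{i}$ is generic over $B\dgen{c}$.

Fix $n$, put $k=\UU^{p^{n}}$, and identify $\UU$ with $k^{p^{n}}$ by means of the basis $(t^{j})$. Let $V$ be the locus of $x$ over $B^{p^{n}}$ in these coordinates. It has dimension at least $\varepsilon p^{n}$, and by separability each $x_{i}$ is a smooth point of $V$. Let $L_{i}\subseteq\UU$ be the tangent space of $V$ at $x_{i}$. By Lemma \ref{lem:linalg}, the Zariski open condition $\sum c_{i}L_{i}=\UU$ can be satisfied. So it holds for our generic $c$.

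Hence the map $V^{m}\to k^{p^{n}}$ given by $(y_{i})\mapsto\sum c_{i}y_{i}$ has surjective differential at $(x_{i})$, and is dominant. It is defined over $B\dgen{c}^{p^{n}}$, and $(x_{i})$ is a generic point of $V^{m}$ over that field. So $\lambda_{n}(z)$ is algebraically independent over $B\dgen{c}$, which proves the claim.

By invariance, $\sum c_{i}R$ contains every element generic over $B\dgen{c}$. Every element of $\UU$ is a difference of two such elements, so $[\UU:R]\leq m$. The extension is separable because $R$ is definably closed. By the Artin--Schreier theorem, a field of characteristic $p$ whose separable closure has finite degree over it is separably closed. Thus $R=\UU$.
\end{proof}

\section{Generalized strongly normal extensions}\label{sec:galois}

Fix a non-empty set $\XX$, type-definable over $F$, and put $\Omega=\dcl(F\cup\XX\cup\CC)$. This field is invariant under $\Aut(\UU/F)$.

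\subsection{Definition and basic properties}

\begin{definition}\label{def:sn}
Let $K=F\dgen{a}$, with $a$ a finite tuple. We say that $K/F$ is \textbf{$\XX$-strongly normal} if:
\begin{enumerate}
\item $K/F$ is regular, that is, $\tp(a/F)$ is stationary;
\item $K\cap\Omega=F$; and
\item every realization of $\tp(a/F)$ lies in $\Omega\dgen{a}=\dcl(\Omega a)$.
\end{enumerate}
We write $\Gal(K/F)$ for the group of ID-automorphisms of $\Omega\dgen{a}$ over $\Omega$.
\end{definition}

If $\XX=\CC$, condition (2) says that $K$ has no new constants. When the constants of $F$ are algebraically closed, we then recover the regular strongly normal extensions of \cite{Moreno}.

\begin{lemma}\label{lem:weak}
Given (1), condition (2) holds if and only if $a$ is independent from $\Omega$ over $F$. In that case all realizations of $\tp(a/F)$ have the same type over $\acl(\Omega)$.
\end{lemma}
\begin{proof}
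Independence gives $K\cap\Omega\subseteq K\cap\acl(F)=F$. Conversely, assume (2) and let $e$ be in the canonical base of $\tp(a/\acl\Omega)$. The group $\Aut(\UU/K)$ preserves $\Omega$, so it fixes $e$ and the minimal polynomial of $e$ over $\Omega$. Hence $e\in K$, and that polynomial has coefficients in $K\cap\Omega=F$. By (1), $e\in F$. The last statement follows from stationarity and the invariance of $\Omega$.
\end{proof}

\subsection{The Galois group and the Galois correspondence}

The next theorem adapts the arguments of \cite{Pillay1}, \cite{LSP} and \cite{Moreno}. A type-definable group is \textbf{connected} if it has no proper relatively definable subgroup of finite index.

\begin{fact}\label{fact:groups}
A group which is type-definable over $F$ is an intersection of $F$-definable subgroups of an $F$-definable group. Every group definable in a separably closed field $M$ of finite degree of imperfection is definably isomorphic to the group of $M$-points of an algebraic group over $M$.
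\end{fact}
\begin{proof}
The first statement is Hrushovski's theorem for stable theories; see \cite[Chapter 1]{GST}. The second is the main theorem of \cite{BD1}.
\end{proof}

\begin{theorem}\label{th:galois}
Let $K=F\dgen{a}$ be $\XX$-strongly normal, and let $P$ be the set of realizations of $\tp(a/F)$.
\begin{enumerate}[(i)]
\item There is a connected group $G$, type-definable over $F$ and with points in $\Omega$, which acts $F$-definably and regularly on $P$ on the right.
\item For any such $G$, the rule $\sigma_{g}(a)=a\cdot g$ defines an isomorphism $g\mapsto\sigma_{g}$ from $G$ to $\Gal(K/F)$.
\item The map $L\mapsto G_{L}=\{g:\sigma_{g}|_{L}=id\}$ is a bijection from the definably closed fields between $F$ and $K$ to the subgroups of $G$ which are type-definable over $F$.
\end{enumerate}
\end{theorem}

We call such a group $G$ the \textbf{Galois group} of $K/F$. We say that $G$ \textbf{is a Galois group over $F$} if it arises in this way for some $\XX$ and $K$.

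\begin{proof}
(i) Take $b\in P$ independent from $a$. Then $b=u_{0}(a,c)$, where $u_{0}$ is an $F$-definable function and $c$ lies in a finite product of copies of $\XX$ and $\CC$. By stationarity, any two independent elements of $P$ are related in the same way. Any two elements of $P$ are independent from a common third. So there are an $F$-definable total function $u$ and such a product $W$ with $P\subseteq u(x,W)$ for all $x\in P$.

By Lemma \ref{lem:weak} and definability of types, a formula $\theta(x,c)$ over $F$, with $x\in P$ and $c$ in $\Omega$, is equivalent to a formula $d\theta(c)$ over $F$. Hence $Y=\{c\in W:u(x,c)\in P\}$ does not depend on $x\in P$ and is type-definable over $F$. Likewise, $u(x,c)=u(x,c')$ is given on $Y$ by an $F$-definable equivalence relation. Let $G$ be the set of codes of the classes of $Y$, and put $x\cdot[c]=u(x,c)$. For each $x\in P$, the map $g\mapsto x\cdot g$ is a bijection from $G$ to $P$.

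Define $gg'$ by $a\cdot(gg')=(a\cdot g)\cdot g'$. By Lemma \ref{lem:weak}, this identity then holds for all elements of $P$. So $G$ is a type-definable group acting regularly. If $G$ were not connected, it would have a proper relatively $F$-definable subgroup of finite index. Its orbits would split $P$ into finitely many classes, contrary to stationarity.

(ii) The tuples $a$ and $a\cdot g$ have the same type over $\Omega$ and are interdefinable over it, so $\sigma_{g}$ exists. By quantifier elimination every element of $\Gal(K/F)$ sends $a$ into $P$. Finally, $\sigma_{g}\sigma_{g'}(a)=\sigma_{g}(a\cdot g')=a\cdot gg'$.

(iii) The stabilizer of $f(a)\in K$ is $\{g:f(a\cdot g)=f(a)\}$, which is relatively $F$-definable. So $G_{L}$ is type-definable over $F$. The realizations of $\tp(a/L)$ are exactly the elements of $a\cdot G_{L}$. Thus an element of $K$ fixed by $G_{L}$ is in $\dcl(L)=L$, and the map is injective.

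By Fact \ref{fact:groups}, a subgroup type-definable over $F$ is an intersection of relatively $F$-definable subgroups $G^{i}$. By compactness, the orbit relation of $G^{i}$ on $P$ is the restriction of an $F$-definable equivalence relation. The code of the class of $a$ lies in $K$ and has stabilizer $G^{i}$. So the map is surjective.
\end{proof}

\subsection{Groups as towers}

\begin{lemma}\label{lem:tower}
Let $G$ be a connected group, type-definable over $F$. Up to $F$-definable isomorphism, there are smooth connected algebraic groups $\GG_{n}$ over $F$ and surjective homomorphisms $\GG_{n+1}\to\GG_{n}$ such that:
\begin{enumerate}
\item $\GG_{n}(\UU)\to\GG_{0}(\UU)$ is injective, and if $G_{n}$ denotes its image, then $G=\bigcap G_{n}$;
\item the $\overline{F}$-points of the kernel of $\GG_{n}\to\GG_{0}$ form a nilpotent $p$-group of finite exponent.
\end{enumerate}
\end{lemma}
\begin{proof}
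Apply Fact \ref{fact:groups} with $M=F^{\sep}$. It gives a definable embedding of $G$ in an algebraic group, defined over a finite Galois extension $L/F$. The product of its conjugates is an $F$-definable embedding of $G$ in $H(\UU)$, where $H$ is a Weil restriction from $L$ to $F$. Replace $H$ by the Zariski closure of $G$.

Let $\GG_{n}$ be the Zariski closure of $\lambda_{n}(G)$ in $\Pi_{n}H$. It is a group, it is defined over $F$ by invariance, and it is smooth because its $\UU$-points are dense. It is connected because $G$ is. The map $\rho$ sends $\GG_{n+1}$ onto $\GG_{n}$. It is injective on $\UU$-points, and $G_{n}=\lambda_{n}^{-1}(\GG_{n}(\UU))\supseteq G$.

Let $y\in\bigcap G_{n}$. As in Lemma \ref{lem:dim}, compactness gives $x\in G$ such that each $\lambda_{n}(x)$ is a generic point of $\GG_{n}$ over $F\dgen{y}$. Then $xy$ has the same property, so $\tp(xy/F)=\tp(x/F)$ by Fact \ref{fact:scf}(3). Hence $xy\in G$ and $y\in G$.

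The group in (2) embeds in the kernel of $H(\overline{F}[\epsilon]/(\epsilon^{p^{n}}))\to H(\overline{F})$. Congruence subgroups give this kernel a finite central series whose quotients are vector spaces.
\end{proof}

\section{Lifting torsors}\label{sec:lift}

In this section $F$ satisfies \eqref{eq:B}. Torsors are right torsors. If $\pi\colon\GG'\to\GG$ is a homomorphism and $P$ is a $\GG$-torsor, a \textbf{lifting} of $P$ is a $\GG'$-torsor $P'$ over $F$ with an equivariant $F$-morphism $P'\to P$.

\begin{theorem}\label{th:lift}
Let $\pi\colon\GG'\to\GG$ be a surjective homomorphism of smooth connected algebraic groups over $F$. Suppose that $(\ker\pi)(\overline{F})$ is a nilpotent $p$-group of finite exponent. Let $P$ be a $\GG$-torsor over $F$, and let $\Theta\subseteq P(\UU)$ be a basic set. Then $P$ has a lifting $P'$ such that the image of $P'(\UU)$ meets $\Theta$.
\end{theorem}

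Note that $P$ need not have any $F$-points. The main case is that of an infinitesimal kernel, which we reduce to one additive equation.

\subsection{An additive equation}

\begin{lemma}\label{lem:additive}
Let $\aa$ be a finite-dimensional $F$-vector space with a $p$-semilinear endomorphism $x\mapsto x^{[p]}$. Define a homomorphism of vector groups $\Psi\colon\aa^{\oplus p}\to\aa$ by
\[\Psi(x_{0},\dots,x_{p-1})=x_{p-1}-\sum_{j<p}t^{j}x_{j}^{[p]},\]
and let $Q$ be its kernel. Then $Q$ is smooth, with Lie algebra $\{x_{p-1}=0\}$. The map $\Psi$ is onto on $F$-points, and $\lambda_{n}(Q(F))$ is Zariski dense in $\Pi_{n}Q$ for every $n$.
\end{lemma}
\begin{proof}
The differential of $\Psi$ is the last projection, which gives the first statement. Fix $n$ and put $k=F^{p^{n}}$. We must show that $\Psi$ is onto and that $Q(F)$ is dense in $\Res_{F/k}Q$.

Let $\aa_{i}$ be the span of the image of the $i$th iterate of $[p]$. The $\aa_{i}$ decrease to a subspace $\aa_{\infty}$, and $[p]$ is zero on each $\aa_{i}/\aa_{i+1}$. By Lang's theorem, $\aa_{\infty}\otimes F^{\sep}$ has a basis of vectors fixed by $[p]$. The fixed vectors form a finite $\mathbb{F}_{p}$-representation of the Galois group of $F$. Let $F'$ be the fixed field of a Sylow $p$-subgroup of its image. Then $[F':F]$ is prime to $p$. Moreover, $\aa\otimes F'$ has a $[p]$-stable flag in which each quotient is spanned by one vector $e$, with $e^{[p]}=0$ or $e^{[p]}=e$.

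We first prove that $\Psi$ is onto on $F'$-points and that $Q(F')$ is dense in $\Res_{F'/k}Q$. If $e^{[p]}=0$, then $\Psi$ is a projection and $Q$ is a vector group, so both claims hold.

Suppose that $e^{[p]}=e$. Every differential form of $F'$ is uniquely $\omega=(\sum t^{j}x_{j}^{p})\,dt$, and the Cartier operator sends it to $x_{p-1}\,dt$. So $\Psi$ is the Cartier operator minus the identity. Its cokernel is the $p$-torsion of $\Br(F')$ \cite[\S9.2]{GS}, which is zero.

For density, let $s^{p}=t$. Over $\overline{F}$ the equation of $Q$ is $x_{p-1}=(\sum s^{j}x_{j})^{p}$, so $Q$ is a form of affine space and is connected. For $f\in F'(s)^{\times}$ write $f^{-1}df/ds=\sum s^{j}x_{j}$. A logarithmic derivative $v$ satisfies $v^{p}+d^{p-1}v/ds^{p-1}=0$, which says that $(x_{j})\in Q$. We obtain a homomorphism $\Res_{F'(s)/F'}\mathbb{G}_{m}\to Q$. Its differential is $d/ds$, which maps onto $\Lie Q$. So it is a smooth surjection from an open subset of an affine space. This remains true after applying $\Res_{F'/k}$, and density follows.

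Now argue by induction along the flag. A $[p]$-stable subspace and its quotient give an exact sequence $0\to Q_{1}\to Q\to Q_{2}\to0$ of smooth groups. By the snake lemma, $\Psi$ is onto and the sequence is exact on $F'$-points. The closure of $Q(F')$ in $\Res_{F'/k}Q$ is a subgroup which contains $\Res_{F'/k}Q_{1}$ and maps onto $\Res_{F'/k}Q_{2}$. So it is the whole group.

Finally, the trace from $F'$ to $F$ commutes with $\Psi$, and is split by $[F':F]^{-1}$ times the inclusion. So both claims descend to $F$.
\end{proof}

\subsection{Kernels of height one}

\begin{lemma}\label{lem:height}
Theorem \ref{th:lift} holds when $N=\ker\pi$ is killed by Frobenius.
\end{lemma}
\begin{proof}
Put $E=F^{1/p}=F(s)$, where $s^{p}=t$.

\emph{Step 1: Liftings as derivations.} The relative Frobenius of $\GG'$ factors through $\pi$. So if $L$ is $F^{\sep}$ or $\UU$, each point of $\GG(L)$ has a unique preimage in $\GG'(L^{1/p})$, and $L^{1/p}=L\otimes_{F}E$. A Galois cocycle defining $P$ therefore lifts. We get a $\GG'$-torsor $\dot P$ over $E$ with an equivariant map $\dot P\to P_{E}$. Each $x\in P(\UU)$ has a unique preimage $\dot x\in\dot P(\UU^{1/p})$. The $p$th power of a regular function on $\dot P$ is a regular function on $P$. Hence the coordinates of $\dot x$ in the basis $(s^{j})$ are regular functions of $\lambda_{1}(x)$.

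Consider the $F$-linear derivations of the structure sheaf of $\dot P$ which are $\GG'$-invariant and kill the functions coming from $P$. Let $\mm$ consist of those which kill $E$, and let $\DD$ consist of those which restrict to $d/ds$ on $E$. After extending scalars to $F^{\sep}$ and trivializing $P$, the set $\mm$ becomes $\Lie(N)\otimes E$, and $\DD$ becomes $d/ds+\mm$. By Galois descent, $\mm$ is a finite-dimensional $E$-vector space and $\DD$ is a non-empty affine space under $\mm$. We regard $\DD$ as an affine space over $F$.

The space $\mm$ is closed under brackets and $p$th powers. If $D\in\DD$, then $[D,\mm]\subseteq\mm$ and $D^{p}\in\mm$. Let $\DD^{0}$ be the closed subscheme of $\DD$ defined by $D^{p}=0$.

By Cartier's inseparable descent \cite[\S5]{Katz}, the constants of any $D\in\DD^{0}(F)$ define an $F$-form $P'_{D}$ of $\dot P$. As $D$ is invariant and kills the functions on $P$, this is a lifting of $P$. The same construction applies over $\UU$.

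For $x\in P(\UU)$, the point $\dot x$ trivializes $\dot P$ over $\UU^{1/p}$. Let $\ell(x)\in\DD^{0}(\UU)$ be the derivation which corresponds to $d/ds$ in this trivialization. Then $\ell(x)$ is a regular function of $\lambda_{1}(x)$. By construction, $\ell(x)=D$ if and only if $\dot x$ is a $\UU$-point of $P'_{D}$. So the fibre $\ell^{-1}(D)$ is the image of $P'_{D}(\UU)$. In particular $\ell$ maps onto $\DD^{0}(\UU)$, since $\UU$ is separably closed. Our task is to find an $F$-point in $\ell(\Theta)$.

\emph{Step 2: $\DD^{0}(F)$ is non-empty.} Let $D\in\DD(F)$, and let $x\in\mm$ commute with $D$. Let $\aa$ be the $F$-span of $x,x^{p},x^{p^{2}},\dots$. Its elements commute with each other and with $D$, and the $p$th power is a $p$-semilinear endomorphism of $\aa$. Take $x_{0},\dots,x_{p-1}\in\aa$ and put $v=\sum s^{j}x_{j}$. All the $(\ad D)^{i}v$ commute with each other, so Jacobson's formula gives
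\begin{equation}\label{eq:jac}
(D+v)^{p}=D^{p}+v^{p}+(\ad D)^{p-1}v=D^{p}-\Psi(x_{0},\dots,x_{p-1}).
\end{equation}
Apply this with $x=D^{p}$. By Lemma \ref{lem:additive}, we can choose $v$ so that $(D+v)^{p}=0$.

\emph{Step 3: Density.} Fix $n$. Let $Y_{n}$ and $Z$ be the Zariski closures of $\lambda_{n}(\DD^{0}(\UU))$ and $\lambda_{n}(\DD^{0}(F))$, so that $Z\subseteq Y_{n}\subseteq\Pi_{n}\DD^{0}$. By Step 1, $Y_{n}$ is the closure of the image of a morphism defined on $\Pi_{n+1}P$. So it is geometrically irreducible. We claim that $Z=Y_{n}$.

The variety $Z$ is non-empty, and geometrically reduced because its rational points are dense. So there is $D\in\DD^{0}(F)$ at which $Z$ is smooth. Let $\mm^{D}$ be the centralizer of $D$ in $\mm$. Since $(\ad D)^{p}=0$, Cartier descent gives $\mm=\bigoplus_{j<p}s^{j}\mm^{D}$. The tangent space of $\DD^{0}$ at $D$ is therefore
\[T=\ker(\ad D)^{p-1}=\bigoplus_{j\leq p-2}s^{j}\mm^{D}.\]
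The tangent space of $\Pi_{n}\DD^{0}$ at $D$ is the same set $T$, viewed as a vector space over $F^{p^{n}}$.

For $x\in\mm^{D}$, form $\aa$ as in Step 2 and $Q$ as in Lemma \ref{lem:additive}. By \eqref{eq:jac}, the map $(x_{j})\mapsto D+\sum s^{j}x_{j}$ sends $Q$ into $\DD^{0}$. By the density statement of Lemma \ref{lem:additive}, it sends $\Pi_{n}Q$ into $Z$. Hence the tangent space of $Z$ at $D$ contains $s^{j}x$ for all $j\leq p-2$. As $x$ was arbitrary, that tangent space is all of $T$. Since $Z$ is smooth at $D$, we get $\dim Z\geq\dim Y_{n}$, and the claim follows.

Let $\alpha\in P(\UU)$ be generic over $F$. The set $\ell(\Theta)$ is $F$-definable and contains $\ell(\alpha)$, and $Y_{n}$ is the locus of $\lambda_{n}(\ell(\alpha))$ for each $n$. By Fact \ref{fact:scf}(3) and compactness, there are $n$ and a non-empty open $O\subseteq Y_{n}$ such that every $D\in\DD^{0}(\UU)$ with $\lambda_{n}(D)\in O$ lies in $\ell(\Theta)$. By the claim, some such $D$ is $F$-rational.
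\end{proof}

\begin{proof}[Proof of theorem \ref{th:lift}]
The conclusion is stable under composition of homomorphisms, because the preimage of a basic set in a lifting is basic whenever it is non-empty.

Let $N=\ker\pi$, and let $N_{r}$ be the kernel of the $r$th Frobenius of $N$. The $N_{r}$ are normal in $\GG'$, each $N_{r+1}/N_{r}$ is killed by Frobenius, and $N/N_{r}$ is smooth for large $r$ \cite[VII$_{\mathrm A}$, 8.3]{SGA3}. By Lemma \ref{lem:height}, we may therefore assume that $N$ is smooth.

Then $\GG'(F^{\sep})\to\GG(F^{\sep})$ is onto, and its kernel is a nilpotent $p$-group. We lift a cocycle defining $P$ step by step along the upper central series of this kernel. Each obstruction lies in the second Galois cohomology of a $p$-primary torsion module. This vanishes, because a field of characteristic $p$ has $p$-cohomological dimension at most $1$ \cite[I.5.6, II.2.2]{Serre}. So a lifting $P'$ exists. The map $P'\to P$ is a smooth surjection, hence onto on $\UU$-points.
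\end{proof}

\section{Every null group has its equation}\label{sec:inverse}

\subsection{The inverse problem}

\begin{proof}[Proof of theorem \ref{th:main}]
Part (i) follows from Theorem \ref{th:dich} and the condition $K\cap\Omega=F$. One inclusion in (ii) is Theorem \ref{th:galois}. The last statement follows from (i) and (ii). Indeed, a non-trivial Galois group lies in $\Omega$ for a null $\XX$, so it is null by Lemma \ref{lem:dim}; and if $G$ is null we can take $\XX=G$.

It remains to realize a connected group $G$ with points in $\Omega$, when $\XX$ is null. Then $G$ is null too. Present it as in Lemma \ref{lem:tower}, with $G=\bigcap G_{n}\subseteq\GG_{0}(\UU)$.

\emph{Reduction to a countable field.} Let $\XX'$ be the set of all $x$ such that $\lambda_{n}(x)$ lies in the Zariski closure of $\lambda_{n}(\XX)$ for every $n$. It contains $\XX$, it is null, and it is defined by countably many formulas over $F$. Choose a countable elementary ID-subfield $F_{0}$ of $F$ which contains $t$, a transcendence basis of $F$ over its constants, and parameters for $\XX'$ and for the tower $(\GG_{n})$.

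The field $F_{0}$ is definably closed in $\UU$. It satisfies \eqref{eq:B}, because by the proof of Lemma \ref{lem:additive} this is a first-order condition: the map $(x_{j})\mapsto x_{p-1}-\sum t^{j}x_{j}^{p}$ is onto in every finite separable extension. Also,
\[\Omega\subseteq\acl(F_{0}\cup\XX'\cup\CC).\]

\emph{The construction.} List all pairs $(\varphi_{i},W_{i})$, where $\varphi_{i}(x,y)$ is a formula over $F_{0}^{\sep}$, the variable $x$ ranges over $\GG_{0}(\UU)$, and $W_{i}$ is a finite product of copies of $\XX'$ and $\CC$ in the variable $y$. We build integers $0=n_{0}<n_{1}<\cdots$ and $\GG_{n_{i}}$-torsors $P_{i}$ over $F_{0}$, with $P_{0}=\GG_{0}$ and $P_{i+1}$ a lifting of $P_{i}$. By Lemma \ref{lem:tower}(1), we can identify $P_{i}(\UU)$ with an $F_{0}$-definable left coset of $G_{n_{i}}$ in $\GG_{0}(\UU)$. We require that
\begin{equation}\label{eq:req}
\varphi_{i}(x,y)\leftrightarrow\varphi_{i}(x',y)\quad\text{for all }x,x'\in P_{i+1}(\UU)\text{ and }y\in W_{i}.
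\end{equation}

Suppose that $P_{i}$ is given. Let $\alpha\in P_{i}(\UU)$ be generic over $F_{0}$, let $g\in G$ and let $y\in W_{i}$. The tuple $(g,y)$ is null, so by Lemma \ref{lem:orth}, $\alpha$ is generic over $B=\acl(F_{0},g,y)$. Translation by $g$ is an automorphism of the variety $P_{i}$ over $B$, so $\alpha g$ is generic over $B$ as well. Hence $\varphi_{i}(\alpha g,y)\leftrightarrow\varphi_{i}(\alpha,y)$.

By compactness, there are a basic set $\Theta\subseteq P_{i}(\UU)$ and $n_{i+1}>n_{i}$ such that
\[\varphi_{i}(xg,y)\leftrightarrow\varphi_{i}(x,y)\quad\text{for all }x\in\Theta,\ g\in G_{n_{i+1}}\text{ and }y\in W_{i}.\]
Apply Theorem \ref{th:lift} over $F_{0}$ to $\GG_{n_{i+1}}\to\GG_{n_{i}}$. It gives a lifting $P_{i+1}$ with a $\UU$-point $x\in\Theta$. Then $P_{i+1}(\UU)=xG_{n_{i+1}}$, so \eqref{eq:req} holds.

\emph{The extension.} By saturation, $\bigcap P_{i}(\UU)$ is a coset $aG$. It is type-definable over $F_{0}$. By \eqref{eq:req}, all its elements have the same type over $F_{0}^{\sep}\cup\XX'\cup\CC$. So $aG$ is the set of realizations of $\tp(a/F_{0})$, this type is stationary, and every realization of it is independent from $\XX'\cup\CC$ over $F_{0}$. Every realization is then independent from $\Omega\supseteq F$ over $F_{0}$.

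Consequently $\tp(a/F)$ is stationary, its set of realizations is $aG\subseteq\Omega\dgen{a}$, and $a$ is independent from $\Omega$ over $F$. By Lemma \ref{lem:weak}, $K=F\dgen{a}$ is $\XX$-strongly normal. Its Galois group is $G$.
\end{proof}

The proof produces a $G$-primitive element: $K$ is generated by a point $a$ of the algebraic group $\GG_{0}$, and $\Gal(K/F)\to G$ is the map $\sigma\mapsto a^{-1}\sigma(a)$.

\subsection{Embedding problems}

From now on $F$ is as in Theorem \ref{th:main}.

\begin{corollary}\label{cor:embed}
Let $\XX$ be null, and let $K/F$ be $\XX$-strongly normal with Galois group $G$. Let $N$ be a connected group, type-definable over $F$ and with points in $\Omega$, on which $G$ acts $F$-definably by automorphisms. Then $K$ is contained in an $\XX$-strongly normal extension of $F$ with Galois group $N\rtimes G$, and restriction to $K$ corresponds to the projection onto $G$.
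\end{corollary}
\begin{proof}
Write $K=F\dgen{a}$, and let $P$ be the set of realizations of $\tp(a/F)$. It is in definable bijection with $G$, so it is null. Let $N^{P}$ be the quotient of $P\times N$ by the relation $(x,n)\sim(xg,g^{-1}ng)$. This relation is relatively definable, so $N^{P}$ is a group type-definable over $F$. For each $x\in P$, the map $n\mapsto[x,n]$ is an isomorphism from $N$ to $N^{P}$. In particular $N^{P}$ is connected.

Apply Theorem \ref{th:main}(ii) to $N^{P}$, with $\XX\times P$ in place of $\XX$. We get a stationary type $\tp(b/F)$ whose set of realizations $S$ is an $N^{P}$-torsor, and all of whose realizations are independent from $\Omega\cup P$ over $F$. So $S\times P$ is the set of realizations of the stationary type $\tp(b,a/F)$, and $(b,a)$ is independent from $\Omega$. The formula $(y,x)\cdot ng=(y\cdot[x,n],\,xg)$ defines a regular right action of $N\rtimes G$ on $S\times P$. Thus $F\dgen{a,b}$ is the required extension.
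\end{proof}

\subsection{Examples}

\begin{example}
Suppose that the constants of $F$ are algebraically closed, and let $H$ be a connected algebraic group over them, linear or not. Taking $\XX=\CC$, we see that $H(\CC)$ is the Galois group of a strongly normal extension of $F$ in the sense of \cite{Moreno}. This solves the connected inverse problem for that theory.
\end{example}

\begin{example}
Let $A$ be a semiabelian variety over $F$. The Manin kernel $A^{\sharp}=\bigcap p^{n}A(\UU)$ is divisible \cite{BBP}, hence connected. Multiplication by $p^{n}$ factors through the $n$th Frobenius, so $\lambda_{n}(p^{n}b)$ has coordinates in $F(b)$. Thus $d_{n}(A^{\sharp})\leq\dim A$, and $A^{\sharp}$ is a Galois group over $F$.
\end{example}

\begin{example}
Suppose that all types in $G$ have ordinal $U$-rank. Then $\dcl(F\cup G)\neq\UU$, since $SCH_{p}$ is not superstable. By Theorem \ref{th:dich}, $G$ is null. So every connected group of this kind is a Galois group over $F$. This includes the minimal groups of infinite transcendence degree of \cite{BD2}, whenever they are defined over $F$.
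\end{example}

\begin{example}
Let $\Sigma$ be a non-empty closed subset of $\mathbb{Z}_{p}$, and let $\Sigma_{n}$ be its image modulo $p^{n}$. Put
\[G_{\Sigma}=\{x\in\UU:\lambda_{n,i}(x)=0\text{ for all $n$ and all }i\notin\Sigma_{n}\}.\]
This is a vector space over $\CC$, so it is a connected subgroup of the additive group. For $\sigma\in\Sigma$, saturation gives a non-zero element ``$t^{\sigma}$'' of $G_{\{\sigma\}}\subseteq G_{\Sigma}$. Linear combinations of these show that $d_{n}(G_{\Sigma})=|\Sigma_{n}|$. So $\delta(G_{\Sigma})$ is the Haar measure of $\Sigma$, and it takes every value in $[0,1]$.

We conclude that $G_{\Sigma}$ is a Galois group over $C(t)$ if and only if $\Sigma$ has measure zero. If $\Sigma$ is infinite and of measure zero, the extension is generated by one element under $\dcl$ and has infinite transcendence degree.
\end{example}

\end{document}
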